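\documentclass[fleqn,oneside]{article}
\usepackage{indentfirst}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\ZZ{{\mathbb{Z}}}
\def\HH{H\!H}
\def\Id{\mathrm{Id}}
\def\B{{\mathcal B}}
\let\ot\otimes
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title{Hochschild homology and cohomology of generalized Weyl algebras\\
from one short exact sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

The first Weyl algebra, its invariants under finite cyclic groups and the
infinite dimensional primitive quotients of $\mathcal U(\mathfrak{sl}_2)$ all
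belong to one family, the generalized Weyl algebras (GWA) of V.~Bavula
\cite{Bav}. A member $A$ of this family is determined by a polynomial
$a\in k[h]$ and a translation of $k[h]$. M.~Farinati, A.~Solotar and
M.~Su\'arez-\'Alvarez \cite{FSS} computed the Hochschild homology and
cohomology of $A$, and found that the dimensions depend only on the degrees of
$a$ and of $\gcd(a,a')$.

Their proof presents $A$ as a quotient of a Smith algebra, builds an infinite
double complex which resolves $A$, and follows a spectral sequence up to its
third term. The same method was applied to the quantum case in \cite{SSV}.
L.~Liu \cite{Liu} later obtained the resolution without Smith algebras, from a
periodic complex relative to $k[h]$ and a homotopy double complex. A.~Kaygun
\cite{Kay} studied the homology of localizations of GWA by embedding them in
skew Laurent rings.

The purpose of this article is to give a shorter proof of the two main theorems
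of \cite{FSS}, for every non-constant $a$. We construct no projective
resolution of $A$. Instead we take the subalgebra $B$ generated by $h$ and the
raising generator $x$, and use the exact sequence of bimodules
\[
0\to N\to A\ot_BA\to A\to0 .
\]
The main observation is that $N$ is the tensor product of the two Verma modules
$A/Ax$ and $A/xA$ over the finite dimensional algebra $S=k[h]/(a)$. As a result
$N$ contributes the Hochschild (co)homology of $S$, shifted in degree, while
$A\ot_BA$ contributes only in degrees $0$ and $1$. What has to be computed is a
pair of three-term complexes and one map between them. The only spectral
sequence involved is concentrated in one row, the same data serve for homology
and for cohomology, and no cases are distinguished before the final count of
dimensions.

Several ingredients come from earlier work. The reduction to weight zero by
means of $\ad h$ is that of \cite[Proposition 2.3]{FSS}. The bimodule
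$A\ot_{k[h]}A$ is the starting point of \cite[Section 3]{Liu}, and the first two
identities in \eqref{eq:XY} below are the relations expressed by the second
differential of Liu's complex. The periodic bimodule resolution of $k[h]/(a)$ is
classical, see \cite{MN}, \cite{BACH}. To our knowledge, the description of $N$
and its use in this computation are new. Nothing from these articles is assumed
in the proofs, which use only standard homological algebra \cite{Wei}.

\medskip

The sections are arranged as follows.

Section \ref{sect:GWA} contains the definitions and the statements of the two
theorems.

In section \ref{sect:hom} we describe $N$ (Lemma \ref{lem:key}) and prove the
theorem on homology. Section \ref{sect:coho} deduces the theorem on cohomology
from the same complexes.

In section \ref{sect:tw} we twist the coefficients by a diagonal automorphism,
and obtain \cite[Proposition 4.4]{FSS} with no further work. That proposition is
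applied in \cite{FSS} to rings of invariants. We do not revisit this
application, which also depends on the structure of the automorphism group.

\medskip

Throughout, $k$ is a field of characteristic zero, $\ot=\ot_k$, and
$A$-bimodules are identified with modules over $A^e=A\ot A^{\mathrm{op}}$.
Results of \cite{FSS} are numbered as in its arXiv version.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generalized Weyl algebras}\label{sect:GWA}

Let $R=k[h]$, let $\sigma$ be the automorphism of $R$ with $\sigma(h)=h-h_0$,
where $0\neq h_0\in k$, and let $a\in R$ be non-constant. The algebra
$A=A(R,a,\sigma)$ is generated over $R$ by $x$ and $y$, with relations
\[
yx=a,\qquad xy=\sigma(a),\qquad xr=\sigma(r)x,\qquad ry=y\sigma(r)
\qquad(r\in R).
\]
For $h_0=1$, the choice $a=h$ gives the Weyl algebra, and $a=\lambda-h(h+1)$
gives a primitive quotient of $\mathcal U(\mathfrak{sl}_2)$. We write $a'$ for the
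derivative of $a$, and put
\[
n=\deg a,\qquad d=\deg\gcd(a,a').
\]
These are the results to be proved, \cite[Theorems 1.1 and 1.2]{FSS}.

\begin{teo}\label{thm:hom}
One has $\dim\HH_0(A)=n-1$ and $\dim\HH_p(A)=d$ for all $p\geq3$. Moreover:
\begin{itemize}
\item if $d=0$, then $\HH_1(A)=0$ and $\dim\HH_2(A)=1$;
\item if $d\geq1$, then $\dim\HH_1(A)=d-1$ and $\dim\HH_2(A)=d$.
\end{itemize}
\end{teo}

\begin{teo}\label{thm:coho}
One has $\dim\HH^0(A)=1$, $\HH^1(A)=0$, $\dim\HH^2(A)=n-1$, and
$\dim\HH^p(A)=d$ for all $p\geq3$.
\end{teo}

Replacing $h$ by $h/h_0$ changes neither $n$ nor $d$, so from now on $h_0=1$.

The relations show that $\B=\{1\}\cup\{x^m,y^m:m\geq1\}$ spans $A$ over $R$ on
either side. The homomorphism from $A$ to the skew Laurent ring
$R[x^{\pm1};\sigma]$ which fixes $R$ and $x$ and sends $y$ to $ax^{-1}$ maps the
elements of $\B$ to non-zero multiples of distinct powers of $x$. Hence $A$ is a
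domain and $\B$ is a basis of $A$ as a left and as a right $R$-module. Thus
$A=\bigoplus_{j\in\ZZ}A_j$, where $A_m=Rx^m=x^mR$ and $A_{-m}=Ry^m=y^mR$ for
$m\geq0$, and
\[
[h,u]=ju\qquad\text{for }u\in A_j.
\]

We set $S=R/aR$ and $\Delta=\sigma-\Id:R\to R$, and record two elementary facts.
\begin{enumerate}
\item[(F1)] The space $S$ has dimension $n$. Multiplication by $a'$ on $S$ has
cokernel $R/\gcd(a,a')R$, so its kernel and cokernel both have dimension $d$.
\item[(F2)] The map $\Delta$ is surjective with kernel $k$. It is therefore
injective on $aR$, and it induces an isomorphism
$R/(k+aR)\to R/\Delta(aR)$ of spaces of dimension $n-1$.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An exact sequence for $A$ and proof of the first theorem}
\label{sect:hom}

Consider the map of bimodules
\[
\iota:A\ot_RRx\ot_RA\to A\ot_RA,\qquad
u\ot z\ot v\mapsto uz\ot v-u\ot zv .
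\]
Its cokernel $L$ is $A\ot_BA$, where $B$ is generated by $h$ and $x$.
Multiplication gives an exact sequence
\begin{equation}\label{dag}
0\to N\to L\to A\to0. \tag{\dag}
\end{equation}
To describe the kernel $N$, let $W=(A/Ax)\ot(A/xA)$ and let $w\in W$ be the class
of $1\ot1$. Since $xR=Rx$, the formulas
\[
s(uwv)=uh\,w\,v,\qquad t(uwv)=u\,w\,(h-1)v
\]
define commuting bimodule endomorphisms of $W$. Let $\gamma$ be the polynomial
$\bigl(a(t)-a(s)\bigr)/(t-s)$ in $s$ and $t$. Its value at $s=t=h$ is $a'$.

\begin{lem}\label{lem:key}
The map $\iota$ is injective, and there is an exact sequence of bimodules
\begin{equation}\label{ddag}
\cdots\xrightarrow{\ \gamma\ }W\xrightarrow{t-s}W\xrightarrow{\ \gamma\ }W
\xrightarrow{t-s}W\xrightarrow{\ \phi\ }N\to0 \tag{\ddag}
\end{equation}
in which $\phi(w)$ is the class of $y\ot1-1\ot y$.
\end{lem}

\begin{proof}
In $A\ot_RA$ put $X=x\ot1-1\ot x$ and $Y=y\ot1-1\ot y$. The image of $\iota$ is
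$AXA$. Since $xy$, $yx$ and $h$ lie in $R$,
\begin{equation}\label{eq:XY}
xY=-Xy,\qquad Yx=-yX,\qquad hY=Y(h-1).
\end{equation}
Therefore $\phi$ is well defined and $\phi s=\phi t$.

The left $A$-module $A\ot_RA$ is free on the elements $1\ot z$, $z\in\B$. As
$Xx^m=x\ot x^m-1\ot x^{m+1}$ and $Yy^m=y\ot y^m-1\ot y^{m+1}$, a triangular
change of basis shows that it is also free on
\[
1\ot1,\qquad Xx^m,\qquad Yy^m\qquad(m\geq0).
\]
The source of $\iota$ is free on the elements $1\ot x\ot z$, $z\in\B$, and
$\iota$ sends these to $Xx^m$ and $Xy^{m+1}=-xYy^m$, $m\geq0$. Since $A$ is a
domain, $\iota$ is injective, and
\[
L=A(1\ot1)\oplus N,\qquad N=\bigoplus_{m\geq0}(A/Ax)\,Yy^m .
\]

Next, $A/Ax=\bigoplus_{i\geq0}y^i(R/aR)$ and
$A/xA=\bigoplus_{m\geq0}(R/\sigma(a)R)y^m$. So $W$ is free over
$\Lambda=k[s,t]/(a(s),a(t))$, with basis $\{y^iwy^m\}$. It follows that
$W/(t-s)W=\bigoplus_{m\geq0}(A/Ax)\,wy^m$, and $\phi$ maps this isomorphically
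onto $N$.

Finally, identify $S$ with $k[s]/(a(s))$. Then $\Lambda=S[t]/(a(t))$, and
$a(t)=(t-s)\gamma$ in $S[t]$. Both factors have invertible leading coefficient,
so they are not zero divisors in $S[t]$, and each generates the annihilator of
the other in $\Lambda$. As $W$ is free over $\Lambda$, the rest of \eqref{ddag}
is exact.
\end{proof}

For a bimodule $M$ we write $T_p(M)=\Tor_p^{A^e}(A,M)$, so that
$T_p(A)=\HH_p(A)$. We denote by $\langle\epsilon_1,\epsilon_2,\dots\rangle$ the
free bimodule on the given symbols. In $A\ot_{A^e}\langle\epsilon\rangle\cong A$
one has $z\ot u\epsilon v=vzu\ot\epsilon$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The homology of $L$}\label{sub:L}

The $R$-bimodules $R$ and $Rx$ are the quotients of $R\ot R$ by the
non-zero-divisors $h\ot1-1\ot h$ and $h\ot1-1\ot(h+1)$. The exact functor
$A\ot_R-\ot_RA$ thus provides free resolutions of length one of the target and
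the source of $\iota$. Since $\iota$ is injective, the cone of a lifting of
$\iota$ resolves $L$. This cone is the Chevalley--Eilenberg complex
\begin{equation}\label{eq:resL}
\begin{gathered}
0\to\langle e_{hx}\rangle\to\langle e_h,e_x\rangle\to\langle e\rangle,\\
\partial e_h=he-eh,\qquad \partial e_x=xe-ex,\qquad
\partial e_{hx}=he_x-e_x(h+1)-xe_h+e_hx,
\end{gathered}
\end{equation}
where $e$ maps to the class of $1\ot1$. Applying $A\ot_{A^e}-$, and listing the
coefficient of $e_h$ first, we get the direct sum over $j\in\ZZ$ of the
complexes
\[
A_{j-1}\xrightarrow{\ u\mapsto([x,u],\,-ju)\ }A_j\oplus A_{j-1}
\xrightarrow{\ (r,u)\mapsto-jr-[x,u]\ }A_j .
\]
These are exact for $j\neq0$. For $j=0$ we have, up to sign, two copies of the
map $A_{-1}\to R$, $qy\mapsto[x,qy]=\Delta(qa)$, which is injective by (F2).
Hence
\begin{equation}\label{eq:TL}
T_0(L)=R/\Delta(aR)\ot e,\qquad T_1(L)=R/\Delta(aR)\ot e_h,\qquad
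T_p(L)=0\quad(p\geq2).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The homology of $N$}\label{sub:N}

Tensoring over $k$ the resolutions of length one of $A/Ax$ and $A/xA$, we obtain
a free resolution of $W$, in which $f$ maps to $w$:
\begin{equation}\label{eq:resW}
\begin{gathered}
0\to\langle f_{12}\rangle\to\langle f_1,f_2\rangle\to\langle f\rangle,\\
\partial f_1=xf,\qquad \partial f_2=fx,\qquad \partial f_{12}=f_1x-xf_2 .
\end{gathered}
\end{equation}
Because $xh=(h-1)x$, the maps $s$ and $t$ lift to the following commuting
endomorphisms of \eqref{eq:resW}:
\begin{equation}\label{eq:lifts}
\begin{array}{c|cccc}
 & f & f_1 & f_2 & f_{12}\\ \hline
s & hf & (h-1)f_1 & hf_2 & (h-1)f_{12}\\
t & f(h-1) & f_1(h-1) & f_2h & f_{12}h
\end{array}
\end{equation}
Apply $A\ot_{A^e}-$ and write $(r,q)$ for $r\ot f_1-q\ot f_2$. We see that
$T_*(W)$ is the homology of
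\[
C:\qquad A\xrightarrow{\ u\mapsto(xu,\,ux)\ }A\oplus A
\xrightarrow{\ (r,q)\mapsto rx-xq\ }A .
\]
By \eqref{eq:lifts}, $t-s$ acts on the three terms as $\ad h+1$, $\ad h$ and
$\ad h-1$, from left to right. So $C$ is the direct sum of the subcomplexes
$C_j=(A_{j-1}\to A_j\oplus A_j\to A_{j+1})$, which are stable under $s$ and $t$,
and $t-s$ acts on $C_j$ as the scalar $j$.

The maps of $C_0$ are $qy\mapsto(\sigma(qa),qa)$ and
$(r,q)\mapsto(r-\sigma(q))x$. The first is injective and the second is
surjective. The homology of $C_0$ thus lies in the middle, where we have an
isomorphism
\begin{equation}\label{eq:C0}
S\xrightarrow{\ \sim\ }H(C_0),\qquad q\mapsto[(\sigma(q),q)].
\end{equation}
Under it, $s$ and $t$ both act as multiplication by $h$, so $\gamma$ acts as
multiplication by $a'$.

The resolution \eqref{ddag} gives the first quadrant hyperhomology spectral
sequence \cite[\S5.7]{Wei}
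\[
E^1_{p,q}=T_q(W)\ \Longrightarrow\ T_{p+q}(N),
\]
in which $d^1$ is alternately $t-s$ and $\gamma$, and the edge map is induced by
$\phi$. On $H(C_j)$ with $j\neq0$, the map $t-s$ is invertible, and then
$\gamma=0$ because $(t-s)\gamma=0$ on $W$. These summands therefore contribute
nothing to $E^2$. What remains is the single row $q=1$:
\begin{equation}\label{eq:row}
S\xleftarrow{\ 0\ }S\xleftarrow{\ a'\ }S\xleftarrow{\ 0\ }S
\xleftarrow{\ a'\ }\cdots
\end{equation}
By (F1), we conclude that
\begin{equation}\label{eq:TN}
T_0(N)=0,\qquad T_1(N)\cong S,\qquad \dim T_p(N)=d\quad(p\geq2),
\end{equation}
where $S=H(C_0)\subseteq T_1(W)$ is identified with $T_1(N)$ by means of $\phi$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The map $T_1(N)\to T_1(L)$}\label{sub:map}

Let $D:R\to\langle e_h\rangle$ be the derivation with $D(h)=e_h$. Then
$\partial D(r)=re-er$, and $q\ot D(r)=qr'\ot e_h$ for $q,r\in R$. Define
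\begin{equation}\label{eq:Phi}
\Phi(f)=ye-ey,\qquad \Phi(f_1)=D(\sigma(a))-e_xy,\qquad \Phi(f_2)=D(a)-ye_x .
\end{equation}
From $xy=\sigma(a)$ and $yx=a$ we get $\partial\Phi(f_1)=x\Phi(f)$ and
$\partial\Phi(f_2)=\Phi(f)x$. So $\Phi$ extends to a map from \eqref{eq:resW} to
\eqref{eq:resL} which lifts $\phi:W\to N\subseteq L$. It sends the cycle
$(\sigma(q),q)$ to
\begin{equation}\label{eq:image}
\bigl(\sigma(qa')-qa'\bigr)\ot e_h+\bigl(qy-y\sigma(q)\bigr)\ot e_x
=\Delta(qa')\ot e_h .
\end{equation}
In view of (F2), the map $T_1(N)\to T_1(L)$ is thus identified with
\[
\mu:S\to R/(k+aR),\qquad q\mapsto qa'.
\]

\paragraph{Proof of Theorem \ref{thm:hom}.}
By \eqref{eq:TL} and \eqref{eq:TN}, the long exact sequence of \eqref{dag} gives
$\HH_0(A)\cong R/(k+aR)$, isomorphisms $\HH_p(A)\cong T_{p-1}(N)$ for $p\geq3$,
and an exact sequence
\[
0\to\HH_2(A)\to S\xrightarrow{\ \mu\ }R/(k+aR)\to\HH_1(A)\to0 .
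\]
Hence $\dim\HH_0(A)=n-1$, and $\dim\HH_p(A)=d$ for $p\geq3$. The space
$\HH_1(A)\cong R/(k+\gcd(a,a')R)$ is zero if $d=0$ and has dimension $d-1$
otherwise. Since the source and target of $\mu$ have dimensions $n$ and $n-1$,
we have $\dim\HH_2(A)=\dim\HH_1(A)+1$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cohomology}\label{sect:coho}

We now put $T^p(M)=\Ext^p_{A^e}(M,A)$ and apply $\Hom_{A^e}(-,A)$ to the same
resolutions. A cochain is recorded by its values on the generators.

\paragraph{The cohomology of $L$.}
From \eqref{eq:resL} we get the direct sum over $j\in\ZZ$ of the complexes
\[
A_j\xrightarrow{\ r\mapsto(jr,\,[x,r])\ }A_j\oplus A_{j+1}
\xrightarrow{\ (r,u)\mapsto ju-[x,r]\ }A_{j+1}.
\]
They are exact for $j\neq0$. For $j=0$ we have, up to sign, two copies of the
map $R\to Rx$, $r\mapsto\Delta(r)x$, which is surjective with kernel $k$. So
$T^0(L)=k$, $T^p(L)=0$ for $p\geq2$, and $T^1(L)$ has as a basis the class of
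the cocycle $\psi$ with $\psi(e_h)=1$ and $\psi(e_x)=0$.

\paragraph{The cohomology of $N$.}
From \eqref{eq:resW} we get the very same complex $C$, now in degrees $0$, $1$,
$2$. By \eqref{eq:lifts}, $s-t$ acts on its terms as $\ad h+1$, $\ad h$ and
$\ad h-1$, hence as the scalar $j$ on $C_j$. Both $s$ and $t$ again act on
\eqref{eq:C0} as multiplication by $h$. As in \S\ref{sub:N}, the spectral
sequence $E_1^{p,q}=T^q(W)\Rightarrow T^{p+q}(N)$ of \eqref{ddag} reduces to the
row $q=1$, which is \eqref{eq:row} with its arrows reversed. Thus $T^0(N)=0$,
$\dim T^p(N)=d$ for $p\geq2$, and $\phi$ identifies $T^1(N)$ with
$H(C_0)=S$.

\paragraph{Proof of Theorem \ref{thm:coho}.}
The long exact sequence of \eqref{dag} gives $\HH^0(A)=k$, isomorphisms
$\HH^p(A)\cong T^{p-1}(N)$ for $p\geq3$, and an exact sequence
\[
0\to\HH^1(A)\to k\psi\to S\to\HH^2(A)\to0 .
\]
By \eqref{eq:Phi}, $\psi\Phi=(\sigma(a'),a')$, so the image of $\psi$ in $S$ is
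the class of $a'$. This class is not zero, because $a'\neq0$ and $\deg a'<n$.
Therefore $\HH^1(A)=0$, and $\HH^2(A)\cong S/ka'$ has dimension $n-1$. \qed

\begin{remark}
The row \eqref{eq:row} and its reverse are the usual complexes computing the
Hochschild homology and cohomology of $S$. So the proofs show that
$\HH_p(A)\cong\HH_{p-2}(S)$ and $\HH^p(A)\cong\HH^{p-2}(S)$ for $p\geq3$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Coefficients twisted by a diagonal automorphism}\label{sect:tw}

For $\lambda\in k\setminus\{0\}$, let $g$ be the automorphism of $A$ which fixes
$h$ and has $g(x)=\lambda x$, $g(y)=\lambda^{-1}y$. Let $Ag$ be the bimodule $A$
with its right action changed to $u\cdot v=ug(v)$.

\begin{prop}
If $\lambda\neq1$, then
\begin{itemize}
\item $\dim H_0(A,Ag)=n$, and $\dim H_p(A,Ag)=d$ for $p\geq1$;
\item $H^0(A,Ag)=H^1(A,Ag)=0$, $\dim H^2(A,Ag)=n$, and $\dim H^p(A,Ag)=d$ for
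$p\geq3$.
\end{itemize}
\end{prop}

\begin{proof}
Take $T_p=\Tor_p^{A^e}(Ag,-)$ and $T^p=\Ext^p_{A^e}(-,Ag)$. The resolutions are
unchanged. In the complexes derived from them, right multiplication by $x$ and
by $y$ acquires the factors $\lambda$ and $\lambda^{-1}$, and the action of $h$
is as before. In particular the summands with $j\neq0$ again contribute nothing.

In the complexes for $L$, the map $\Delta$ is replaced by
$\Delta_\lambda=\sigma-\lambda\Id$. This map is bijective, being triangular in
the basis $\{h^i\}$ with diagonal entries $1-\lambda$. So $T_0(L)$ and $T_1(L)$
are both $R/\Delta_\lambda(aR)\cong S$, and all other $T_p(L)$ and all $T^p(L)$
vanish.

The maps of $C_0$ become $qy\mapsto(\sigma(qa),\lambda qa)$ and
$(r,q)\mapsto(\lambda r-\sigma(q))x$. Its homology is again $S$, now through
$q\mapsto[(\sigma(q),\lambda q)]$, so the groups $T_p(N)$ and $T^p(N)$ are as
before. As in \eqref{eq:image}, $\Phi$ sends this cycle to
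$\Delta_\lambda(qa')\ot e_h$. Hence $T_1(N)\to T_1(L)$ is multiplication by $a'$
on $S$. The two long exact sequences of \eqref{dag}, together with (F1), give
the result.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
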